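\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath, amssymb, mathrsfs, fullpage, enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=\textnormal{(\arabic*)}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Xs}{\mathscr{X}}
\newcommand{\Ys}{\mathscr{Y}}
\newcommand{\Ws}{\mathscr{W}}
\newcommand{\Ms}{\mathscr{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\Ske}{\operatorname{Sk}^{\mathrm{ess}}}
\newcommand{\trop}{\operatorname{trop}}
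\newcommand{\red}{\operatorname{red}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\zero}{\operatorname{div}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\an}{\mathrm{an}}

\begin{document}

\title{Uniform faithful tropicalization of essential skeleta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety over a field of Laurent series in characteristic zero. We prove that the essential skeleton of $X$ is faithfully tropicalized in a degree that depends only on $\dim X$. If $X$ is of general type, this holds for the pluricanonical systems. In general, it holds for the multiples of any ample divisor $L$ such that $L-K_X$ is nef, and a boundary is allowed. Nothing is assumed about models or volumes. For log Calabi--Yau pairs the bound is explicit. Bounds independent of the model were known for curves and abelian varieties, by work of Kawaguchi and Yamaki. We also show that the essential skeleton of a variety of general type is the skeleton of a single pluricanonical form of bounded degree, and that its tropical function field is generated in bounded degree.
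\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $\kappa$ of characteristic zero. Put $R=\kappa[[\varpi]]$ and $K=\kappa((\varpi))$, and let $\bar K$ be an algebraic closure of $K$, with its valuation $\nu$. Varieties over $K$ are geometrically integral, and we freely replace $K$ by a finite extension.

Let $X$ be a smooth projective variety of dimension $d\geq1$ over $K$. A strictly semistable pair $(\Xs,\cH)$ with $\Xs_K=X$ determines a skeleton $\Sk(\Xs,\cH)$ in the Berkovich space $X^{\an}$. This is a polyhedral complex with an integral structure. Each of its points $x$ is a valuation $\nu_x$ on the function field $\Rat(X_{\bar K})$, and we write $\trop(f)(x)=\nu_x(f)$. A linear system $|L|$ \emph{faithfully tropicalizes} a subcomplex $\Sigma$ if there are nonzero sections $s_0,\dots,s_N$ of $L$ such that
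\[
\bigl(\trop(s_1/s_0),\dots,\trop(s_N/s_0)\bigr)\colon \Sigma\longrightarrow\RR^N
\]
is injective and preserves the integral structures.

Gubler, Rabinoff and Werner \cite{GRW} proved that every skeleton is faithfully tropicalized by some linear system. Amini, Kawaguchi and Song \cite{AKS} gave a constructive proof, in which the coordinates also generate the tropical function field of the skeleton. Neither proof bounds the linear system independently of the model. When $d\geq2$, no linear system works for all skeleta of $X$ (Proposition~\ref{prop:example}). We show that there is nevertheless a uniform bound for the part of the skeleton that is intrinsic to $X$.

Recall that a nonzero pluricanonical form $\eta$ has a skeleton $\Sk(X,\eta)$, the locus where its weight function is minimal \cite{KS,MN}. The union of these sets is the \emph{essential skeleton} $\Ske(X)$. Allowing logarithmic poles along a reduced simple normal crossing (snc) divisor $B$ gives $\Ske(X,B)$, which may be unbounded \cite{BM}. For a family over a curve with $K_X$ semiample, $\Ske(X)$ is a deformation retract of $X^{\an}$ \cite{NX}.

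\begin{Theorem}[Uniformity Theorem]\label{thm:uniform}
For every $d$ there is an integer $c_d$ such that the following hold for every smooth projective variety $X$ of dimension $d$ over $K$ and every $m\geq c_d$.
\begin{enumerate}
\item If $X$ is of general type, then $|mK_X|$ faithfully tropicalizes $\Ske(X)$.
\item Let $B$ be a reduced snc divisor, possibly zero, and let $L$ be an ample divisor such that $L-(K_X+B)$ is nef. Then $|mL|$ faithfully tropicalizes $\Ske(X,B)$.
\end{enumerate}
\end{Theorem}

Part (1) is the analogue for skeleta of the theorem of Hacon--McKernan, Takayama and Tsuji on pluricanonical maps \cite{HM,Tak}.

The search for such bounds was begun by Kawaguchi and Yamaki. For curves they found a bound in terms of the genus, valid for all skeleta \cite{KYcurves}. For abelian varieties they showed that $m\geq\max\{3,2(d-1)!\}$ suffices \cite{KYab}; see \cite{KYKummer} for Kummer surfaces. In arbitrary dimension they obtained a Fujita-type bound for $|K_X+mL|$, provided $L$ extends to a relatively ample line bundle on a strictly semistable model \cite{KYadj}. The special fiber of such a model has at most $(L^d)$ components. In general, one can meet this hypothesis only after replacing $L$ by a multiple that depends on the degeneration. Theorem~\ref{thm:uniform} removes this dependence, at the cost of a larger constant.

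\smallskip
The main step is an explicit theorem for the skeleton of one form. We allow rational forms on singular varieties. A nonzero rational $n$-canonical form $\eta$ on a normal projective variety $X$ \emph{has log canonical poles} if $(X,-\frac1n\zero(\eta))$ is sub-log canonical. Such a form has a skeleton $\Sk(X,\eta)$; see Section~\ref{subsec:forms}. Set
\[
m(d)=\bigl\lceil (2d)^{2d(2+\log d)}\bigr\rceil .
\]

\begin{Theorem}[Effective Theorem]\label{thm:effective}
Let $X$ be a normal projective variety of dimension $d$ over $K$, and let $\eta$ be a rational $n$-canonical form with log canonical poles. Let $L$ be an effective Weil divisor such that $L\geq\frac1n\zero(\eta)$ and $|L|$ defines a generically finite map. Then $|mL|$ faithfully tropicalizes $\Sk(X,\eta)$ for every $m\geq m(d)$.

Moreover, at every rational point $x$ of $\Sk(X,\eta)$, the residue field of $\nu_x$ is generated by the reductions of elements of $H^0(X_{\bar K},mL)\subseteq\Rat(X_{\bar K})$.
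\end{Theorem}

The bound does not depend on $n$ or on the poles of $\eta$. If $(X,B)$ is a log canonical (lc) pair with $K_X+B\sim_\QQ0$, then its essential skeleton is the skeleton of a form with divisor $-nB$, and the inequality in the theorem is automatic.

\begin{Corollary}\label{cor:CY}
Let $(X,B)$ be a projective lc pair of dimension $d$ over $K$ with $K_X+B\sim_\QQ0$, and let $L$ be an ample Cartier divisor. Then $|mL|$ faithfully tropicalizes the essential skeleton of $(X,B)$ for every $m\geq\bigl(m(d)+1\bigr)\bigl(\binom{d+1}2+1\bigr)$.
\end{Corollary}

Combined with the bases of Blum and Liu \cite{BL}, this gives an analogue of the Lefschetz embedding theorem. For a polarized Calabi--Yau family over a curve, the tropical theta functions of a fixed level embed the essential skeleton (Section~\ref{subsec:CY}).

\smallskip
To deduce Theorem~\ref{thm:uniform}, we must bound the degree of the forms needed to define the essential skeleton.

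\begin{Theorem}\label{thm:forms}
For every $d$ there is an integer $n_d$ with the following property. Let $X$ be smooth projective of dimension $d$ over $K$, and let $B$ be a reduced snc divisor. Assume that $K_X+B$ is ample, or that $B=0$ and $K_X$ is big. Then $\Ske(X,B)=\Sk(X,\eta)$ for some $\eta\in H^0(X,n_d(K_X+B))$.
\end{Theorem}

For curves with semistable reduction, Baker and Nicaise \cite{BN} showed that $2$-canonical forms suffice. Our proof rests on theorems of Birkar \cite{Bir} and Birkar--Zhang \cite{BZ}, and it does not make $n_d$ or $c_d$ explicit.

\smallskip
We give two further applications. The \emph{tropical function field} of a compact skeleton consists of $\infty$ and the piecewise integral $\QQ$-affine functions. By \cite{AKS} it is finitely generated over the semifield $\mathbb{TQ}=(\QQ\cup\{\infty\},\min,+)$. For essential skeleta the generators can be taken in bounded degree.

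\begin{Corollary}\label{cor:generation}
If $X$ is of general type and $m\geq c_d$, then the tropical function field of $\Ske(X)$ is generated over $\mathbb{TQ}$ by finitely many functions $\trop(s/s')$ with $s,s'\in H^0(X,mK_X)$. The same holds for $mL$ in the setting of Theorem~\ref{thm:uniform}(2) with $B=0$.
\end{Corollary}

\begin{Corollary}\label{cor:Fano}
Let $X_0$ be a klt Fano variety of dimension $d$ over $\kappa$ that has a $\QQ$-Gorenstein smoothing. Then $|-mK_{X_0}|$ is birational for $m=\binom{d+1}2\,m(d)$.
\end{Corollary}

Without a smoothing, such a bound requires a lower bound on log discrepancies \cite[Theorem~1.2]{Bir}. See \cite{Jiao} for related results on the birational boundedness of degenerations.

We do not expect $m(d)$ to be close to optimal. We do not know whether a polynomial bound holds, or whether Theorem~\ref{thm:uniform} holds for $|K_X+mL|$ with $L$ an arbitrary ample divisor.

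\smallskip
Section~\ref{sec:tropical} reduces faithfulness to a statement about rational points. Section~\ref{sec:birational} contains a lifting lemma and two dimension estimates. We prove Theorem~\ref{thm:effective} in Section~\ref{sec:effective}, Theorems~\ref{thm:forms} and~\ref{thm:uniform} in Section~\ref{sec:uniform}, and the corollaries in Section~\ref{sec:applications}. Terminology for singularities of pairs follows \cite{KM}.

\section{Tropical preliminaries}\label{sec:tropical}

\subsection{Skeleta and reductions}
Let $X$ be a normal projective variety over $K$, and let $(\Xs,\cH)$ be a projective strictly semistable pair with a birational morphism $\Xs_K\to X$. We use the description of $\Sk(\Xs,\cH)$ in \cite[\S3]{AKS}. A stratum $\tau$ of $\Xs_\kappa+\cH$ in the special fiber is cut out by a set $I\neq\emptyset$ of vertical components and a set $J$ of horizontal ones. It contributes the cell
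\[
\Theta_\tau=\Bigl\{x\in\RR_{\geq0}^{I\cup J}\ \Big|\ \sum_{i\in I}x_i=1\Bigr\},
\]
and $\nu_x$ is the monomial valuation with weights $x$. The linear parts of the integral affine functions on $\Theta_\tau$ form the lattice $M_\tau=\ZZ^{I\cup J}/\ZZ\sum_{i\in I}e_i$.

By a \emph{skeleton} we mean a union $\Sigma$ of such cells. A piecewise integral $\QQ$-affine map $\Sigma\to\RR^N$ is \emph{faithful} if it is injective and each $\Theta_\tau\subseteq\Sigma$ is covered by finitely many full-dimensional polyhedra on which the coordinates are affine, with linear parts generating $M_\tau$. Faithfulness is preserved by adding coordinates and by restricting to a smaller skeleton. It does not depend on $(\Xs,\cH)$, because the integral structure is defined by the functions $\trop(f)$.

A point $x$ is \emph{rational} if its coordinates are rational. For such a point let $F_x$ be the residue field of $\nu_x$ on $\Rat(X_{\bar K})$. It is a function field of transcendence degree $d$ over $\kappa$. For a finite-dimensional $K$-subspace $V\subseteq\Rat(X)$, let $\red_x(V)\subseteq F_x$ be the image of $\{f\in V_{\bar K}\mid\nu_x(f)\geq0\}$.

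\begin{Lemma}\label{lem:bases}
Let $V\subseteq\Rat(X)$ be a $K$-subspace of dimension $N$ containing $1$. Each cell $\Theta_\tau$ is covered by finitely many full-dimensional rational polyhedra $\sigma$, each having a basis $s_1,\dots,s_N$ of $V$ with the following properties.
\begin{enumerate}
\item $\nu_x(\sum a_is_i)=\min_i\{\nu(a_i)+\nu_x(s_i)\}$ for all $x\in\sigma$ and $a_i\in\bar K$.
\item The functions $\trop(s_i/s_1)$ are integral affine on $\sigma$.
\item If $\red_x(V)$ generates $F_x$ for a rational point $x$ in the relative interior of $\sigma$, then the linear parts of these functions generate $M_\tau$.
\end{enumerate}
In particular, $\dim_\kappa\red_x(V)=\dim_KV$ for every rational point $x$.
\end{Lemma}

\begin{proof}
Let $\OO$ be the local ring of $\Xs$ at the generic point of $\tau$, and $F_\tau$ its residue field. Choose local equations $z_i$, $i\in I\cup J$, with $\prod_{i\in I}z_i=\varpi$. Choose an isomorphism $\widehat\OO\simeq F_\tau[[z]]$ over $\kappa$, and a $\kappa$-basis $(u_\beta)$ of $F_\tau$. Each $f\in\OO$ has a unique expansion
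\[
f=\sum_{\beta,\alpha}\lambda_{\beta,\alpha}(f)\,u_\beta z^\alpha,\qquad \lambda_{\beta,\alpha}(f)\in R,
\]
where $\alpha\in\NN^{I\cup J}$ satisfies $\min_{i\in I}\alpha_i=0$. The maps $\lambda_{\beta,\alpha}$ are $R$-linear. Write $h=(\beta,\alpha)$ and $\ell_h(x)=\langle\alpha,x\rangle$. Then
\begin{equation}\label{eq:norm}
\nu_x(f)=\min_h\{\nu(\lambda_h(f))+\ell_h(x)\}.
\end{equation}
This formula extends to $\bar K\otimes_R\OO$, where it describes the monomial valuation after base change.

Choose $g\neq0$ such that $V'=gV$ has a basis in $\OO$. For each set $\mathfrak s$ of $N$ indices such that $(\lambda_h)_{h\in\mathfrak s}$ is a basis of the dual of $V'$, put
\[
\delta_{\mathfrak s}(x)=\nu\bigl(\det(\lambda_h)_{h\in\mathfrak s}\bigr)+\sum_{h\in\mathfrak s}\ell_h(x),
\]
with the determinant computed in that basis of $V'$. These affine functions have coefficients in $\NN$. By Dickson's lemma, finitely many of them compute $\min_{\mathfrak s}\delta_{\mathfrak s}$ on $\Theta_\tau$. The full-dimensional loci on which one of these is minimal cover $\Theta_\tau$.

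Let $\sigma$ be the locus for $\mathfrak s$, and let $(s'_i)_{i\in\mathfrak s}$ be the basis of $V'$ dual to $(\lambda_i)_{i\in\mathfrak s}$. Cramer's rule and the minimality of $\delta_{\mathfrak s}$ give
\begin{equation}\label{eq:cramer}
\nu(\lambda_h(s'_i))+\ell_h\geq\ell_i\quad\text{on }\sigma,\text{ for all }h.
\end{equation}
Thus $\trop(s_i')=\ell_i$ on $\sigma$. Put $s_i=s_i'/g$. Then (2) holds, and (1) follows from \eqref{eq:norm} and the ultrametric inequality. The last assertion of the lemma follows from (1).

For (3), note that $F_x$ is the fraction field of the group algebra $F_\tau[M_\tau]$. Here $\chi^\alpha$ is the reduction of $\varpi^{-\langle\alpha,x\rangle}z^\alpha$, for a compatible choice of roots of $\varpi$. Since $x$ is interior to $\sigma$, equality in \eqref{eq:cramer} at $x$ forces $\ell_h$ to have the same linear part $\alpha_i$ as $\ell_i$. So the reduction of a suitable scalar multiple of $s_i/s_1$ lies in $F_\tau^\times\chi^{\alpha_i-\alpha_1}$. By (1), and because $1\in V$, these reductions generate the same field as $\red_x(V)$. If that field is $F_x$, the $\alpha_i-\alpha_1$ generate $M_\tau$.
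\end{proof}

\begin{Proposition}\label{prop:criterion}
Let $\Sigma$ be a skeleton and let $V$ be as above. Assume that
\begin{enumerate}
\item $\red_x(V)$ generates $F_x$ for every rational point $x\in\Sigma$, and
\item distinct rational points of $\Sigma$ have distinct restrictions to $V_{\bar K}$.
\end{enumerate}
Then finitely many elements of $V$ give a faithful tropicalization of $\Sigma$.
\end{Proposition}

\begin{proof}
Let $\Phi$ be the map whose coordinates are the tropicalizations of the members of all the bases in Lemma~\ref{lem:bases}. The condition on linear parts follows from Lemma~\ref{lem:bases}(3).

Suppose that $\Phi(x)=\Phi(x')$. Expanding $f\in V_{\bar K}$ in a basis attached to $x$ gives $\nu_{x'}(f)\geq\nu_x(f)$, and by symmetry equality holds. So $x=x'$ if both points are rational. In general, take rational polyhedra $\sigma\ni x$ and $\sigma'\ni x'$ on which $\Phi$ is affine. The pairs in $\sigma\times\sigma'$ with equal images form a rational polyhedron. Its rational points are dense and lie on the diagonal of $\Sigma\times\Sigma$. Hence $x=x'$.
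\end{proof}

\subsection{The skeleton of a form}\label{subsec:forms}
An \emph{snc model} of $X$ is a regular integral scheme $\Xs$, flat and projective over $R$, with a birational morphism $\Xs_K\to X$ and with $\Xs_\kappa$ supported on an snc divisor. A $\QQ$-divisor on $\Xs$ is called \emph{snc} if the union of its support with $\Xs_\kappa$ is an snc divisor.

Let $\eta$ be a rational $n$-canonical form with log canonical poles. View it as a rational section of $\omega_{\Xs/R}^{\otimes n}$, and put
\[
\Gamma_\Xs=-\tfrac1n\zero_\Xs(\eta)+c\,\Xs_\kappa ,
\]
where $c\in\QQ$ is maximal such that $(\Xs,\Gamma_\Xs)$ is sub-lc. Then $K_\Xs+\Gamma_\Xs\sim_\QQ0$, and morphisms of models are crepant for these divisors.

By semistable reduction \cite{KKMS}, we may choose a strictly semistable pair with $\Gamma_\Xs$ supported on $\Xs_\kappa+\cH$. Then $\Sk(X,\eta)$ is the union of those cells for which all components in $I\cup J$ have coefficient one in $\Gamma_\Xs$. It is independent of the choices \cite{MN,BM}. Its rational points are the normalized lc places of $(\Xs,\Gamma_\Xs)$ centered on the special fiber. Adjoining a root of $\varpi$ and making a toroidal modification gives the following property.
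\begin{equation}\label{eq:extract}
\parbox{0.86\textwidth}{Given finitely many rational points of $\Sk(X,\eta)$, there is, after a finite extension of $K$, an snc model on which each of them is $\ord_Z$ for a component $Z$ that has coefficient one in both $\Xs_\kappa$ and $\Gamma_\Xs$.}
\end{equation}

Now let $X$ be smooth and let $B$ be a reduced snc divisor. Choose a strictly semistable pair $(\Xs,\cH)$ with generic fiber $(X,B)$, and put $\Ms=\omega_{\Xs/R}(\cH)$. Suppose that $\eta\in H^0(\Xs,\Ms^{\otimes n})$ is not divisible by $\varpi$. Then $\Gamma_\Xs$ is $\Xs_\kappa+\cH$ minus $\frac1n$ times the zero divisor of this section. Consequently,
\begin{equation}\label{eq:essential}
\Sk(X,\eta)=\bigcup\{\Theta_\tau\mid \eta\text{ does not vanish identically on }\tau\}.
\end{equation}
Thus $\Ske(X,B)$ is the union of the cells whose strata are not contained in the stable base locus of $\Ms$.

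\section{Birational preliminaries}\label{sec:birational}

\subsection{Lifting sections}
We use the following form of the vanishing and torsion-freeness theorems of Koll\'ar, Ambro and Fujino; see \cite{Amb} and \cite[Theorem~6.3]{Fuj11}. The base is either $\Spec R$, in which case $\Xs$ is an snc model, or an affine variety over $\kappa$, in which case $\Xs$ is a smooth variety projective over it.

\begin{Theorem}\label{thm:AF}
Let $f\colon\Xs\to P$ be a morphism of projective schemes over the base, and let $\Delta$ be an snc $\QQ$-divisor with coefficients in $[0,1]$. Let $D$ be a Cartier divisor such that $D-(K_\Xs+\Delta)$ is $\QQ$-linearly equivalent to the pullback of an ample $\QQ$-divisor on $P$.
\begin{enumerate}
\item $H^q(P,f_*\OO(D))=0$ for $q>0$.
\item If the base is a variety, the support of every nonzero section of $R^1f_*\OO(D)$ contains the image of $\Xs$ or of an lc center of $(\Xs,\Delta)$.
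\end{enumerate}
\end{Theorem}

The references treat varieties, and (1) over $R$ follows by a limit argument. By N\'eron desingularization, $R$ is a filtered colimit of smooth $\kappa[\varpi]$-algebras. \'Etale locally, $\Xs$ is given by $\prod z_i^{n_i}=\varpi$, and $\Delta$ is supported on coordinate hyperplanes. The data therefore descend to smooth varieties with snc boundaries, projective over the spectra of these algebras. Direct images and cohomology commute with the limit.

\begin{Lemma}\label{lem:lifting}
Let $f\colon\Xs\to P$ be as above. Let $\Lambda$ be a $\QQ$-divisor and $S$ a reduced divisor, jointly snc, such that $\Lambda$ has integer coefficients along $S$. Let $Z$ be a component of $S$, and put
\[
D=\lceil-\Lambda\rceil+S,\qquad \cF=\operatorname{im}\bigl(f_*\OO(D)\to f_*\OO_Z(D)\bigr).
\]
Let $Q$ be a Cartier divisor on $P$ such that $f^*Q-(K_\Xs+\Lambda)$ is $\QQ$-linearly equivalent to the pullback of an ample $\QQ$-divisor. Then $H^q(P,\cF(Q))=0$ for $q>0$, and the map $H^0(\Xs,D+f^*Q)\to H^0(P,\cF(Q))$ is surjective.
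\end{Lemma}

\begin{proof}
We have $D+\Lambda=\{\Lambda\}+S$. Apply Theorem~\ref{thm:AF}(1) to $D+f^*Q$ with boundary $\{\Lambda\}+S$, and to $D-Z+f^*Q$ with boundary $\{\Lambda\}+S-Z$. Then use the exact sequence $0\to f_*\OO(D-Z)\to f_*\OO(D)\to\cF\to0$.
\end{proof}

\subsection{Two dimension estimates}
In this subsection the ground field is algebraically closed of characteristic zero. For a space $W$ of functions, $W^N$ denotes the span of the products of $N$ elements of $W$. We count dimensions by initial exponents, following Okounkov (see \cite{LM}).

Let $y_1,\dots,y_j$ be algebraically independent rational functions on a variety, and let $W$ be a finite-dimensional space of rational functions that are algebraic over the field they generate. At a general point $p$, the functions $y_i-y_i(p)$ are part of a coordinate system, and the elements of $W$ are power series in these $j$ coordinates alone. Give $\NN^j$ the graded lexicographic order, and let $\init(w)$ be the least exponent occurring in $w\neq0$. The set $\init(W)$ has $\dim W$ elements, and $\init(ww')=\init(w)+\init(w')$.

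The first estimate is a standard sumset argument; compare \cite{MR}.

\begin{Lemma}\label{lem:lower}
Let $V$ be a finite-dimensional space of rational functions on a variety of dimension $d$. If $V$ contains $1$ and $d$ algebraically independent elements, then
\[
\dim V^N\geq\frac1{d+1}\binom{N-1}{d}\dim V .
\]
\end{Lemma}

\begin{proof}
Use these $d$ elements as the $y_i$. Then $\init(V)$ contains $0,e_1,\dots,e_d$. Triangulate its convex hull so that every point of $\init(V)$ is a vertex. The $d$-simplices can be ordered so that each one after the first shares a facet with an earlier one. Hence there are at least $\dim V-d\geq\dim V/(d+1)$ of them. A simplex with vertices $\alpha_0,\dots,\alpha_d$ gives $\binom{N-1}d$ points $\sum c_i\alpha_i$ of $\init(V^N)$, with $c_i\geq1$ and $\sum c_i=N$. They are interior to the dilated simplex, so different simplices give different points.
\end{proof}

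\begin{Lemma}\label{lem:upper}
Let $y_1,\dots,y_j$ be algebraically independent rational functions on a smooth variety $Z^\circ$, with $j\geq1$. Let $0\neq W\subseteq G$ be finite-dimensional spaces of rational functions algebraic over the field they generate, and let $T$ be a positive integer. Assume that for every nonzero $g\in G$ there is a nonzero $h\in W$ such that $\bigl(Z^\circ,\frac1T\zero(g)-\zero(h)\bigr)$ is sub-lc. Then
\[
\dim G\leq\binom{jT+j}{j}\dim W^j .
\]
\end{Lemma}

\begin{proof}
Let $F$ be the function field. View the derivatives $\partial^\alpha$ with respect to the $y_i$ as elements of the $F$-vector space $\operatorname{Hom}(W,F)$. For general $p$, we have $\alpha\notin\init(W)$ if and only if $\partial^\alpha$ is an $F$-linear combination of the $\partial^\beta$ with $\beta<\alpha$. Differentiating such a relation gives one for $\alpha+e_i$. Thus $\init(W)$ is stable under decreasing coordinates.

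Let $n_i$ be the largest $i$-th coordinate of a point of $\init(W)$. Then $le_i\in\init(W)$ for $0\leq l\leq n_i$, and therefore
\begin{equation}\label{eq:box}
\dim W^j\geq\prod_{i=1}^j(n_i+1).
\end{equation}

Let $v$ be the monomial valuation along the fiber of $(y_1,\dots,y_j)$ through $p$ with weights $v(y_i-y_i(p))=1/(n_i+1)$. It is a multiple of a divisorial valuation, and its log discrepancy is $\sum_i1/(n_i+1)$. A nonzero $h\in W$ has $v(h)\leq\sum_in_i/(n_i+1)$, as one sees from its initial monomial. The hypothesis therefore gives
\[
\frac1T\,v(g)\leq\sum_{i=1}^j\frac{n_i}{n_i+1}+\sum_{i=1}^j\frac1{n_i+1}=j\qquad\text{for all nonzero }g\in G.
\]
So truncation of Taylor series embeds $G$ in the span of the monomials whose exponents satisfy $\sum_i\alpha_i/(n_i+1)\leq jT$. Dividing each $\alpha_i$ by $n_i+1$ with remainder shows that there are at most $\binom{jT+j}j\prod_i(n_i+1)$ such exponents. Now use \eqref{eq:box}.
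\end{proof}

\section{Effective theorem}\label{sec:effective}

Let $X$, $\eta$ and $L$ be as in Theorem~\ref{thm:effective}, and fix a rational point $x\in\Sk(X,\eta)$. By \eqref{eq:extract}, we may assume that $\nu_x=\ord_Z$, where $Z$ has coefficient one in $\Xs_\kappa$ and in $\Gamma_\Xs$. Then $F_x=\kappa(Z)$. Put
\[
V_i=H^0(X,iL)\subseteq\Rat(X),\qquad V_i^\circ=\{f\in V_i\mid\nu_x(f)\geq0\},\qquad G_i=\red_x(V_i).
\]
By Lemma~\ref{lem:bases}, $V_i^\circ$ is a free $R$-module with $V_i^\circ/\varpi V_i^\circ=G_i$. We have
\begin{equation}\label{eq:dimension}
1\in G_i\subseteq G_{i+1},\qquad G_iG_{i'}\subseteq G_{i+i'},\qquad \dim_\kappa G_i=\dim_KV_i .
\end{equation}

The difficulty is that algebraic independence can be lost under reduction. Although $V_1$ has transcendence degree $d$, the spaces $G_i$ might have transcendence degree $j<d$ for a long range of indices. We will use $\eta$ to show that, over such a range, $\dim G_i$ grows at most like $i^j$. Since $\dim V_i$ grows like $i^d$, this bounds the length of the range. Both estimates compare two dimensions with each other, so the volume of $L$ cancels. Once the transcendence degree reaches $d$, a regularity argument gives the hypotheses of Proposition~\ref{prop:criterion}.

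\subsection{Comparison of vanishing orders}
The next proposition is an analogue, for the spaces $G_i$, of the inequality of Skoda and Waldschmidt on degrees of singular hypersurfaces. Its proof is modeled on the approach to that inequality through vanishing theorems \cite{EV}, and on Koll\'ar's use of Hilbert polynomials of direct images \cite{Kol86}.

\begin{Proposition}\label{prop:comparison}
Let $a\leq b$ and $r$ be positive integers. Suppose that $y_1,\dots,y_j\in G_a$ are algebraically independent, and that $G_b$ is algebraic over $\kappa(y_1,\dots,y_j)$. Then there is a smooth variety $Z^\circ$ with function field $F_x$ that has the following property. For every nonzero $g\in G_b$ there is a nonzero $h\in G_{r+2+(j+1)a}$ such that $\bigl(Z^\circ,\frac rb\zero(g)-\zero(h)\bigr)$ is sub-lc.
\end{Proposition}

\begin{proof}
Lift the $y_i$ to $\tilde y_i\in V_a^\circ$, and choose an $R$-basis $1,f_1,\dots,f_N$ of $V_b^\circ$. After blowing up $\Xs$, we may assume that $\Gamma_\Xs$ is snc and that
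\[
f=\bigl((1:\tilde y_1:\dots:\tilde y_j),\,(1:f_1:\dots:f_N)\bigr)\colon\Xs\longrightarrow P=\PP^j_R\times_R\PP^N_R
\]
is a morphism. Let $H_a$ and $H_b$ be the pullbacks of the hyperplanes at infinity of the two factors. They do not contain $Z$. Along the prime divisors of $X$ we have $H_a\leq aL$ and $H_b\leq bL$. By hypothesis, $Y=f(Z)$ has dimension $j$ and is generically finite over $\PP^j_\kappa$.

Let $Z^\circ$ be the complement in $Z$ of the supports of $\Gamma_\Xs-Z$, $H_a$ and $H_b$. This set does not depend on $g$.

Now let $0\neq g\in G_b$, and lift it to $\tilde g\in V_b^\circ$. Take an snc model $\Xs'\to\Xs$ on which
\[
\Lambda=\Gamma_{\Xs'}+\frac rb\zero(\tilde g)-\frac1bH_b
\]
is snc. We keep the notation $f,H_a,H_b$ on $\Xs'$, and let $Z'$ be the strict transform of $Z$. Let $S$ be the sum of the prime divisors with coefficient exactly one in $\Lambda$. It contains $Z'$. Define $D$ and $\cF$ as in Lemma~\ref{lem:lifting}, using $Z'$. If a prime divisor has coefficient $\lambda$ in $\Lambda$, then its coefficient in $D$ is $0$ when $\lambda=1$, and $\lceil-\lambda\rceil$ otherwise.

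\smallskip\noindent\textbf{Step 1. The support of $\cF$ is $Y$.}
The functions $1$ and $\tilde g$ correspond to linear forms on $\PP^N_R$. Let $U\subseteq P$ be the open set where neither form vanishes. It meets $Y$, because $g\neq0$. On $f^{-1}(U)$ we have $H_b=0$ and $\zero(\tilde g)=0$, so $\Lambda=\Gamma_{\Xs'}$ there. All coefficients of $\Gamma_{\Xs'}$ are at most one. Hence $D\geq0$ on $f^{-1}(U)$. As $Z'$ has coefficient zero in $D$, the function $1$ gives a section of $\cF$ over $U$ that is nonzero at the generic point of $Y$.

\smallskip\noindent\textbf{Step 2. Construction of $h$.}
For $i\geq1$ we have
\[
iH_a-(K_{\Xs'}+\Lambda)\sim_\QQ iH_a+\tfrac1bH_b ,
\]
which is the pullback of an ample class on $P$. By Lemma~\ref{lem:lifting}, $h^0(\cF(i,0))=\chi(\cF(i,0))$ for $i\geq1$. The right side is a polynomial in $i$ of degree exactly $j$, by Step~1 and because $Y\to\PP^j_\kappa$ is dominant and generically finite. It is therefore nonzero for some $i\in\{1,\dots,j+1\}$. By Lemma~\ref{lem:lifting} again, there is $\tilde h\in\Rat(X)$ with
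\begin{equation}\label{eq:h}
\zero(\tilde h)+D+iH_a\geq0
\end{equation}
whose restriction $h$ to $Z'$ is nonzero.

Along the prime divisors of $X$ we have $-\Gamma_{\Xs'}\leq L$, $-\zero(\tilde g)\leq bL$ and $H_b\leq bL$. So $-\Lambda\leq(r+2)L$ along them. Since $L$ is integral and effective, $D\leq(r+2)L$ along them too. Hence $h\in G_{r+2+(j+1)a}$.

\smallskip\noindent\textbf{Step 3. Singularities.}
Restrict \eqref{eq:h} to $Z'$, and use $D+\Lambda=\{\Lambda\}+S$. This gives
\[
(\Lambda-Z'-iH_a)|_{Z'}-\zero(h)\leq(\{\Lambda\}+S-Z')|_{Z'} .
\]
The right side is an snc boundary, so the left side defines a sub-lc pair on $Z'$. By adjunction, that pair is the crepant pullback of
\[
\Bigl(Z,\ \bigl(\Gamma_\Xs-Z-iH_a-\tfrac1bH_b\bigr)\big|_Z+\tfrac rb\zero(g)-\zero(h)\Bigr).
\]
Restricting to $Z^\circ$ proves the proposition.
\end{proof}

\subsection{Growth of the transcendence degree}

\begin{Proposition}\label{prop:growth}
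Let $1\leq j<d$. If $G_a$ contains $j$ algebraically independent elements, then $G_b$ contains $j+1$ such elements for some $b\leq(2d)^{2+2d/(d-j)}a$.
\end{Proposition}

\begin{proof}
Put
\[
N=\bigl\lceil(2d)^{2d/(d-j)}\bigr\rceil,\qquad r=(j+1)a+2,\qquad c=2jr,\qquad b=Nc .
\]
Then $c\leq2(d-1)(d+2)a\leq3d^2a$ and $N\leq\frac43(2d)^{2d/(d-j)}$, so $b$ satisfies the stated bound.

Suppose that $G_b$ is algebraic over the field generated by the given $j$ elements. By Proposition~\ref{prop:comparison}, we can apply Lemma~\ref{lem:upper} with $G=G_b$, $W=G_{2r}$ and $T=b/r=2jN$. Since $W^j\subseteq G_c$, we obtain
\[
\dim G_b\leq\binom{2j^2N+j}{j}\dim G_c\leq\frac{(2d^2N)^j}{j!}\dim G_c .
\]
On the other hand, Lemma~\ref{lem:lower} applies to $V_c$ on $X_{\bar K}$. Since $N\geq4d^2$, it gives
\[
\dim V_b\geq\frac1{d+1}\binom{N-1}{d}\dim V_c\geq\frac{N^d}{2(d+1)\,d!}\dim V_c .
\]
Comparing these estimates by means of \eqref{eq:dimension}, we find
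\[
N^{d-j}\leq2(d+1)\,d^{\,d-j}(2d^2)^j<(4d^2)^d .
\]
This contradicts the choice of $N$.
\end{proof}

\subsection{Generation of the residue field and separation of points}

\begin{Proposition}\label{prop:separation}
Suppose that $G_a$ contains algebraically independent elements $y_1,\dots,y_d$, and let $m\geq(d+1)a+1$. Then $G_m$ generates $F_x$. Moreover, for every rational point $x'\neq x$ of $\Sk(X,\eta)$, the valuations $\nu_x$ and $\nu_{x'}$ differ on $(V_m)_{\bar K}$.
\end{Proposition}

\begin{proof}
Lift the $y_i$ to $\tilde y_i\in V_a^\circ$. We may assume that $\Gamma_\Xs$ is snc and that $f=(1:\tilde y_1:\dots:\tilde y_d)$ is a morphism $\Xs\to\PP^d_R$. If $x'$ is given, we also assume that $\nu_{x'}=\ord_{Z'}$ for a component $Z'$ as in \eqref{eq:extract}. Let $H$ be the pullback of the hyperplane at infinity.

Apply Lemma~\ref{lem:lifting} with $\Lambda=\Gamma_\Xs$ and $S=Z$, so that $D=\lceil-\Gamma_\Xs\rceil+Z$. The sheaf $\cF$ lives on $\PP^d_\kappa$, and $\cF(i)$ has no higher cohomology for $i\geq1$. By Castelnuovo--Mumford regularity, $\cF(d+1)$ is globally generated. The morphism $f$ is finite over a neighborhood of the generic point of $\PP^d_\kappa$, because $\dim\Xs_\kappa=d$. Thus $f_*$ is exact there, and the generic stalk of $\cF$ is all of $F_x$. It follows that the restrictions to $Z$ of the elements of
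\[
H^0(\Xs,D+(d+1)H)\subseteq V^\circ_{(d+1)a+1}
\]
span $F_x$ over $\kappa(y_1,\dots,y_d)$. This proves the first assertion.

For the second, choose $\tilde h$ in this space with $\nu_x(\tilde h)=0$. If $\nu_{x'}(\tilde y_i)<0$ for some $i$, then $\tilde y_i$ separates $x$ from $x'$. Otherwise $Z'$ has coefficient zero in $H$. Its coefficient in $D$ is $-1$, and so $\nu_{x'}(\tilde h)\geq1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:effective}}
We have $\dim G_1=\dim V_1\geq2$, and $\kappa$ is algebraically closed. So $G_1$ contains a transcendental element. Apply Proposition~\ref{prop:growth} for $j=1,\dots,d-1$. Since $\sum_{j=1}^{d-1}1/(d-j)\leq1+\log d$, we find $d$ algebraically independent elements in $G_a$ for some
\[
a\leq(2d)^{2(d-1)+2d(1+\log d)} .
\]
Then $(d+1)a+1\leq(2d)^2a\leq m(d)$. This holds at every rational point $x$. By Proposition~\ref{prop:separation}, the space $V_m$ satisfies both hypotheses of Proposition~\ref{prop:criterion} when $m\geq m(d)$. \qed

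\section{Uniformity theorem}\label{sec:uniform}

By \eqref{eq:essential}, Theorem~\ref{thm:forms} asks for forms of bounded degree that do not vanish on certain strata. We first construct them on log canonical models over a curve, and then pass to $R$ by approximation.

We use the following three results. A coefficient is \emph{standard} if it is $1$ or $1-1/l$ with $l\in\ZZ_{>0}$.

\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} \cite[Corollary~1.9]{Bir} Let $(Y,\Delta)$ be lc with standard coefficients, and suppose that $(Y,\Delta_0)$ is klt for some $\Delta_0$. Then $n(K_Y+\Delta)$ is Cartier at the generic point of every lc center, for some $n>0$ depending only on $\dim Y$.

\item\label{B2} \cite[Theorem~1.8 and Proposition~6.3]{Bir} Let $(E,\Delta_E)$ be projective and lc with standard coefficients. Let $g\colon E\to W$ be a contraction with $\dim W>0$ and $K_E+\Delta_E\sim_\QQ0$ over $W$. Suppose that $E$ is of Fano type over a dense open subset of $W$, and that every lc center dominates $W$. Then the canonical bundle formula can be written
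\[
q(K_E+\Delta_E)\sim q\,g^*(K_W+B_W+M_W),
\]
where $qM_{W'}$ is nef and Cartier on a high resolution $W'$ of $W$, and the coefficients of $B_W$ lie in a DCC set. Both $q$ and this set depend only on $\dim E$.

\item\label{B3} \cite[Theorem~1.3]{BZ} Let $(W',B')$ be projective and lc with coefficients in a DCC set. Let $qM'$ be nef and Cartier, and let $K_{W'}+B'+M'$ be big. Then $|\lfloor n(K_{W'}+B'+M')\rfloor|$ is birational for some $n$ depending only on $\dim W'$, $q$ and the set.
\end{enumerate}

\subsection{Nonvanishing along log canonical centers}
We follow the usual method of the theory of complements \cite{Bir}: extract a divisor over the center, find a section on it, and lift the section.

\begin{Proposition}\label{prop:centers}
For every $d$ there is an integer $n_d$ with the following property. Let $\Ys$ be a normal variety of dimension $d+1$, projective and flat over a smooth affine curve $C$. Let $(\Ys,\Delta)$ be lc, with $\Delta$ reduced and $A=K_\Ys+\Delta$ ample over $C$. Suppose that $(\Ys,\Delta_0)$ is klt for some $\Delta_0$. Let $W$ be an lc center contained in a closed fiber. Then $n_dA$ is Cartier at the generic point of $W$, and is generated there by a global section.
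\end{Proposition}

\begin{proof}
The conclusion for an lc center implies it for any larger one. So we may assume that $W$ is minimal. It is then normal \cite[Theorem~9.1]{Fuj11}. Let $w$ be its generic point. Below, $n\geq2$ is an integer that is sufficiently divisible in terms of $d$ alone. By \ref{B1}, there is a Weil divisor $A_n\sim nA$ that is zero near $w$.

\smallskip\noindent\textbf{Step 1. A divisor over $W$.}
Suppose first that $W$ has codimension at least two. For $0<\varepsilon\ll1$, consider the klt boundary $\Delta_\varepsilon=(1-\varepsilon)\Delta+\varepsilon\Delta_0$. On a log resolution, its log discrepancies tend to zero with $\varepsilon$ exactly at the lc places of $(\Ys,\Delta)$. Hence, at $w$, the lc threshold of the ideal of $W$ with respect to $\Delta_\varepsilon$ is computed only by such places with center $W$. By tie breaking \cite[\S8.7]{Kol07}, there is a boundary $\Xi$ near $w$ such that $(\Ys,\Xi)$ is lc with a unique lc place $E$, which has center $W$ and is an lc place of $(\Ys,\Delta)$.

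Apply \cite[Corollary~1.4.3]{BCHM} to $(\Ys,\Delta_\varepsilon)$ to extract $E$, and pass to the ample model of $-E$ over $\Ys$. We obtain a projective birational morphism $\mu\colon\Ys'\to\Ys$ whose only exceptional divisor is $E$, with $-E$ relatively ample. Then $E=\mu^{-1}(W)$ as sets, so $E\to W$ has connected fibers.

Let $\Xi'_\delta$ be the strict transform of $(1-\delta)\Xi+\delta\Delta_0$. For $0<\delta\ll1$, the pair $(\Ys',E+\Xi'_\delta)$ is plt over a neighborhood of $w$. Its log canonical class is, over $\Ys$, a positive multiple of $E$. By adjunction, $E$ is normal and of Fano type over a dense open subset of $W$. Thus the normalization $g\colon E^\nu\to W$ is a contraction, generically of Fano type.

If $W$ is a divisor, take $\Ys'=\Ys$ and $E=W$. In both cases, adjunction gives an lc pair $(E^\nu,\Delta_E)$ with standard coefficients such that
\[
n(K_{E^\nu}+\Delta_E)\sim(\mu^*A_n)|_{E^\nu}.
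\]
Its lc centers map onto lc centers of $(\Ys,\Delta)$ contained in $W$, so they dominate $W$. In particular, the pair is klt when $E=W$, so $E$ is of Fano type over $W$ in that case too.

\smallskip\noindent\textbf{Step 2. A section on $E$.}
We claim that there is $\varphi\in\kappa(W)^\times$ with
\begin{equation}\label{eq:phi}
\zero(\varphi)+(\mu^*A_n)|_{E^\nu}\geq0 .
\end{equation}
If $W$ is a point, take $\varphi=1$. Otherwise apply \ref{B2}. The class $K_W+B_W+M_W\sim_\QQ A|_W$ is ample. On a high log resolution $W'$, let $B'$ be the strict transform of $B_W$ plus the reduced exceptional divisor. Since $(E^\nu,\Delta_E)$ is lc, $B'$ is at least the discriminant on $W'$. So $K_{W'}+B'+M_{W'}$ is big. By \ref{B3}, $n(K_W+B_W+M_W)$ is linearly equivalent to an effective $\QQ$-divisor. This gives a rational function $\varphi$ on $E^\nu$ satisfying \eqref{eq:phi}. It is regular on the generic fiber of $g$, so it belongs to $\kappa(W)$.

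\smallskip\noindent\textbf{Step 3. Lifting.}
Let $\pi\colon\Ws\to\Ys$ be a log resolution of $\Delta$ and $A_n$ that factors through $\Ys'$. Let $Z$ be the strict transform of $E$, and write $K_\Ws+\Gamma=\pi^*A$. Let $S$ be the sum of the components with coefficient one in $\Gamma$ whose images contain $W$. The divisor $\pi^*A_n$ has coefficient zero along $S$. Put $\Lambda=\Gamma-\pi^*A_n$, and define $D$ and $\cF$ as in Lemma~\ref{lem:lifting}, with $f=\pi$. The lemma applies with $Q=0$, because
\[
-(K_\Ws+\Lambda)\sim_\QQ(n-1)\pi^*A .
\]

By minimality of $W$, every component with coefficient one in $\Gamma$ that meets $Z$ belongs to $S$. It follows that $D\geq\lfloor\pi^*A_n\rfloor$ near $Z$. So $\varphi\in H^0(Z,D|_Z)$ by \eqref{eq:phi}.

Over a neighborhood of $w$ we have $D\geq0$, and $Z$ has coefficient zero in $D$. Thus the stalk $\cF_w$ contains $\kappa(W)$, and hence $\varphi$. The image of $\varphi$ in $R^1\pi_*\OO(D-Z)$ is therefore supported on a proper closed subset of $W$. Such a subset contains no lc center of $(\Ys,\Delta)$. By Theorem~\ref{thm:AF}(2), applied with boundary $\{\Lambda\}+S-Z$, this image is zero.

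Hence $\varphi$ is a global section of $\cF$. By Lemma~\ref{lem:lifting} it lifts to $\tilde\varphi\in H^0(\Ws,D)$. Since $\pi_*D\leq A_n$, we have $\tilde\varphi\in H^0(\Ys,A_n)$. Finally, $\ord_Z\tilde\varphi=0$, so $\tilde\varphi$ is a unit at $w$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:forms}}
Let $(\Xs,\cH)$ and $\Ms$ be as in Section~\ref{subsec:forms}, and put $n=n_d$. Let $\tau$ be a stratum of the special fiber on which some section $\eta_0$ of a positive power of $\Ms$ is not identically zero. It suffices to find a section of $\Ms^{\otimes n}$ with the same property. Indeed, a general $\kappa$-linear combination of these sections, over all such $\tau$, then proves the theorem by \eqref{eq:essential}.

\smallskip\noindent\textbf{Case 1. The pair is defined over a curve.}
Assume that $(\Xs,\cH)$ comes from a family over a smooth affine pointed curve $(C,0)$, which we denote in the same way. We shrink $C$ around $0$ as needed, so that $\Ms\simeq\OO(K_\Xs+\cH+\Xs_0)$.

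The log canonical model $(\Ys,\cH_\Ys)$ of $(\Xs,\cH)$ over $C$ exists. This follows from \cite{BCHM} when $B=0$, and from \cite[Theorem~1.1]{HX} when $K_X+B$ is ample. Put $\Delta=\cH_\Ys+\Ys_0$ and $A=K_\Ys+\Delta$. Then $(\Ys,\Delta)$ is lc, $\Delta$ is reduced, and $A$ is ample over $C$. No lc center of $(\Ys,\cH_\Ys)$ lies in $\Ys_0$, and the generic fiber of this pair is klt or snc. Hence $(\Ys,\cH_\Ys)$ is dlt, and $\Ys$ carries a klt boundary \cite[Proposition~2.43]{KM}.

Let $p\colon\Ws\to\Xs$ and $q\colon\Ws\to\Ys$ be a common resolution, containing an lc place $E_\tau$ of $(\Xs,\cH+\Xs_0)$ with center $\overline\tau$. Write
\[
p^*(K_\Xs+\cH+\Xs_0)=q^*A+N,
\]
with $N$ effective and $q$-exceptional. The pullback of every pluricanonical section vanishes along $N$. The existence of $\eta_0$ therefore shows that $E_\tau$ is not a component of $N$. So $E_\tau$ is an lc place of $(\Ys,\Delta)$. Proposition~\ref{prop:centers}, applied to $q(E_\tau)$, gives a section of $nA$ whose pullback does not vanish along $E_\tau$. This is the required section of $\Ms^{\otimes n}$.

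\smallskip\noindent\textbf{Case 2. The general case.}
We approximate, as in \cite{MN,NX}. Choose a finitely generated $\kappa[\varpi]$-subalgebra $R_0\subseteq R$ over which $\Xs$ is defined as a flat projective scheme, together with $\cH$, their \'etale charts and $\eta_0$. Enlarging $R_0$, we may assume that the kernel of a matrix $\Psi$ over $R_0$ computes $H^0(\Ms^{\otimes n})$ after every base change. Choose $0\neq\lambda\in R_0$ such that, over $R_0[1/\lambda]$, the rank of $\Psi$ is constant and the fibers satisfy the hypotheses of the theorem.

By Greenberg's theorem \cite{Gre}, for every $l$ there is a $\kappa[\varpi]$-homomorphism $\rho$ from $R_0$ to the henselization of $\kappa[\varpi]$ at $(\varpi)$ that agrees with the inclusion modulo $\varpi^l$. For large $l$ we have $\rho(\lambda)\neq0$. Base change by $\rho$ then gives a strictly semistable pair that is defined over a curve and satisfies the hypotheses of the theorem. Its special fiber is the same as before, and so are the restrictions of $\Ms$ and $\eta_0$ to that fiber. Case~1 gives a section of $\Ms^{\otimes n}$ on the new model that is not identically zero on $\tau$.

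The matrices $\Psi$ and $\rho(\Psi)$ over $R$ have the same rank and agree modulo $\varpi^l$. Take $l$ larger than the least valuation of a nonzero minor of $\Psi$ of maximal size. Cramer's rule then shows that their kernels have the same reduction modulo $\varpi$. So the restriction of our section to the special fiber also lifts to $\Xs$. \qed

\subsection{Proof of Theorem~\ref{thm:uniform}}
If a linear system faithfully tropicalizes a skeleton, then it still does so after an effective divisor is added. We use this in both parts.

\smallskip
(1) By \cite{HM,Tak}, there is $r_d$ such that $|mK_X|$ is birational for all $m\geq r_d$. Take $\eta$ as in Theorem~\ref{thm:forms}, and apply Theorem~\ref{thm:effective} with $L=r_d\zero(\eta)\sim r_dn_dK_X$. The assertion follows for $m\geq r_dn_d\,m(d)+r_d$.

\smallskip
(2) Put $l=\binom{d+1}2+1$. We use the Angehrn--Siu theorem in Fujino's form \cite[Theorem~1.1]{Fuj10}: if $(X,B)$ is projective and lc, $L$ is an ample Cartier divisor and $N$ is a nef Cartier divisor, then every Cartier divisor numerically equivalent to $K_X+B+lL+N$ is base point free.

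In our setting, it follows that $iL$ is base point free for $i\geq l+1$. Choose a general $H\in|(l+1)L|$. Then $B+H$ is reduced and snc, and $K_X+B+H$ is ample. With $n=n_d$, Theorem~\ref{thm:forms} gives $\eta\in H^0(X,n(K_X+B+H))$ such that
\[
\Sk(X,\eta)=\Ske(X,B+H)\supseteq\Ske(X,B).
\]
Put $c=n(l+1)+l+n+1$. The divisor
\[
cL-n(K_X+B+H)\sim K_X+B+lL+(n+1)(L-K_X-B)
\]
is base point free. Hence some $L'\in|cL|$ satisfies $L'\geq\zero(\eta)+n(B+H)\geq0$. In particular $L'\geq\frac1n\zero(\eta)$. The system $|L'|$ defines a finite morphism, so Theorem~\ref{thm:effective} applies to it. The assertion follows for $m\geq c\,m(d)+l+1$. \qed

\section{Applications and an example}\label{sec:applications}

\subsection{Proof of Corollary~\ref{cor:CY}}\label{subsec:CY}
By the Angehrn--Siu theorem as stated above, $iL$ is base point free for $i\geq l=\binom{d+1}2+1$. Apply Theorem~\ref{thm:effective} to a member of $|lL|$ and a form with divisor $-nB$. The assertion follows for $m\geq l\,m(d)+l$. \qed

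\smallskip
Suppose in addition that $(X,B)$ and $L$ are defined over the function field of a curve, and extend $K$ so that the sections in the corollary are defined over $K$. Blum and Liu \cite[Theorem~1.3 and the discussion following it]{BL} construct, for each $m\geq1$, a basis $(\theta_i)$ of $H^0(X,mL)$ that is orthogonal for every point of the essential skeleton. The tropicalization of any section is then a minimum of translates of the functions $\trop(\theta_i)$. So, for $m$ as in the corollary, this single basis gives a faithful tropicalization.

\subsection{Proof of Corollary~\ref{cor:generation}}
Theorem~\ref{thm:uniform} identifies the compact complex $\Ske(X)$, together with its integral structure, with the support of an integral $\QQ$-affine polyhedral complex in $\RR^N$. By \cite[Theorem~1.4]{AKS}, the tropical function field of such a support is generated over $\mathbb{TQ}$ by the coordinate functions. \qed

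\subsection{Proof of Corollary~\ref{cor:Fano}}
Let $\Xs$ be a $\QQ$-Gorenstein smoothing of $X_0$ over the germ of a smooth curve. Then $-K_\Xs$ is relatively ample, and $(\Xs,X_0)$ is plt by inversion of adjunction. For sufficiently divisible $n$ and a general section $t$ of $-nK_\Xs$, the pair $(\Xs,X_0+\frac1n\zero(t))$ is lc. Pass to the completion $R$, and let $X$ be the generic fiber. Then $x=\ord_{X_0}$ is a rational point of $\Sk(X,t^{-1})$, with $F_x=\kappa(X_0)$.

Put $e=\binom{d+1}2$. The system $|-eK_X|$ is base point free by the Angehrn--Siu theorem. Choose $s_0\in H^0(\Xs,-eK_\Xs)$ that is not divisible by $\varpi$, and let $L$ be its divisor on $X$. Theorem~\ref{thm:effective} shows that $G_{m(d)}$ generates $\kappa(X_0)$. For $f\in V^\circ_{m(d)}$, the product $fs_0^{m(d)}$ is a section of $-e\,m(d)K_\Xs$, and it restricts to a section of $-e\,m(d)K_{X_0}$. The ratios of these restrictions generate $\kappa(X_0)$. \qed

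\subsection{Skeleta that are not essential}
Unlike the theorem for curves in \cite{KYcurves}, Theorem~\ref{thm:uniform} cannot be extended to all skeleta, even with a bound that depends on $X$ and $L$.

\begin{Proposition}\label{prop:example}
Let $X$ be smooth projective of dimension $d\geq2$, and let $L$ be an effective divisor. Then $X$ has a strictly semistable model whose skeleton is not faithfully tropicalized by $|L|$.
\end{Proposition}

\begin{proof}
Take a projective strictly semistable model $\Xs$ and a general hypersurface section $W$ of large degree. Then $(\Xs,W)$ is a strictly semistable pair, and $W_K$ is geometrically irreducible of degree larger than that of $L$. So $\ord_W(f)=0$ for every nonzero $f\in V=H^0(X,L)$.

Consider a ray of $\Sk(\Xs,W)$, and let $\sigma$ be an unbounded polyhedron in it given by Lemma~\ref{lem:bases}. The slope of $\trop(s_i/s_1)$ on $\sigma$ is $\ord_W(s_i/s_1)=0$. By Lemma~\ref{lem:bases}(1), the tropicalization of every ratio of nonzero elements of $V_{\bar K}$ is constant on $\sigma$.

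Blow up the stratum corresponding to the ray, and then repeatedly blow up the intersection of the last exceptional divisor with the strict transform of $W$. This gives strictly semistable models of $X$ whose skeleta contain arbitrarily long initial segments of the ray. Eventually they contain a segment of $\sigma$, which $|L|$ contracts.
\end{proof}

\end{document}
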